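\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Modfd}{\operatorname{Mod^{fd}}}
\newcommand{\RPhi}{\mathbf R\Phi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Abelian 1-Calabi-Yau categories]{An elementary proof of the
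classification of abelian 1-Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of van Roosmalen's theorem that a connected abelian
1-Calabi-Yau category over an algebraically closed field $k$ is derived
equivalent to the category of finite dimensional $k[[t]]$-modules or to the
category of coherent sheaves on an elliptic curve. A dimension count produces
two endo-simple objects with a one-dimensional space of maps between them, and
a Weierstrass equation is read off from this pair. The proof uses no twist
functors, no change of $t$-structure and no noncommutative projective geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. A Hom-finite $k$-linear abelian
category is \emph{1-Calabi-Yau} if it admits isomorphisms
$\Ext^1(X,Y)\cong\Hom(Y,X)^*$, natural in $X$ and $Y$. The purpose of this
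paper is to give a short and self-contained proof of the following theorem of
van Roosmalen \cite{vR08}, which appears below as Theorem \ref{theorem:Main}.

\begin{theorem}\label{theorem:Intro}
Up to derived equivalence, an indecomposable abelian 1-Calabi-Yau category is
one of the following:
\begin{enumerate}
\item the category $\Modfd k[[t]]$ of finite dimensional $k[[t]]$-modules;
\item the category $\coh C$ of coherent sheaves on an elliptic curve $C$.
\end{enumerate}
\end{theorem}

The proof in \cite{vR08} uses the twist functors of Seidel and Thomas
\cite{ST} to build a new $t$-structure with an ample sequence in its heart.
Polishchuk's theorem \cite{Pol05} describes this heart by a graded algebra,
which is shown to be a domain of Gelfand-Kirillov dimension two. The curve is
then supplied by the Artin-Stafford classification \cite{AS}. The later and
more general classifications in \cite{vR12,vR16} take Theorem
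\ref{theorem:Intro} as an input; for noetherian categories, see also
\cite{RVdB}.

The algebra in \cite{vR08} is attached to two \emph{endo-simple} objects, that
is, objects with endomorphism ring $k$. Polishchuk \cite{Pol18} has studied
such pairs in $A_\infty$-categories. When the space of maps between the two
objects has dimension $d\geq2$, he is led to noncommutative orders over stacky
curves. When $d=1$, one finds Weierstrass cubics, by work of Lekili and Perutz
\cite{LP}. Our main observation is that, in an abelian 1-Calabi-Yau category,
one can arrange $d=1$ \emph{before} constructing any curve. After this the
algebra is visibly commutative, and none of the results just mentioned is
needed.

\medskip

The proof runs as follows. The iterated self-extensions of an endo-simple
object $B$ form a copy of $\Modfd k[[t]]$, called a tube, and we check by hand
that every indecomposable object lies in a tube. Suppose there is more than
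one tube. Mapping the tube of $B$ into other objects turns morphisms into
matrices over $k[[t]]$. If the smallest non-zero value $d$ of $\dim\Hom(B,L)$,
for $L\not\cong B$ endo-simple, were at least $2$, we could make the
determinant of such a matrix vanish to an impossibly high order. Hence $d=1$
(Proposition \ref{proposition:Pair}).

Extending $L$ repeatedly by $B$ gives objects $L_0,L_1,\ldots$ for which these
matrices have size one. The maps between the $L_n$ thus form a subring of
$k((t))$. Its pole orders are $0,2,3,4,\ldots$, so it is the coordinate ring of
a Weierstrass cubic $C$ (Proposition \ref{proposition:Ring}). Finally, the
$L_n$ generate the derived category, and deriving the functor
$\bigoplus_n\Hom(L_{3n},-)$ gives the equivalence.

Several ideas are borrowed. The reduction to endo-simple objects, the choice of
a pair with minimal $d$, and the sequence $(L_n)$, there defined by twists, all
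go back to \cite{vR08}. The statements of Proposition
\ref{proposition:Directed} and Corollary \ref{corollary:Tubes} are also
essentially in \cite[\S3]{vR08}. Proposition \ref{proposition:Tube} is
classical \cite{Gabriel,CK}, and we prove it in the manner of Ringel's ladders
\cite{Ringel}. The count in Proposition \ref{proposition:Pair} is modelled on
the usual proof of Tsen's theorem. Recovering a curve from a ring of Laurent
series is familiar from the Krichever correspondence \cite{Mumford}, and
passing from objects to graded modules is the method of Serre and of Artin and
Zhang \cite{AZ}. Only textbook results are used without proof.

\section{Preliminaries}

The field $k$ is algebraically closed, of any characteristic, and all
categories and functors are $k$-linear. We write $\Ext$ for $\Ext^1$ and
$\hom(X,Y)$ for $\dim_k\Hom(X,Y)$. The pull-back of an extension class $\xi$
along a map $g$ is denoted by $\xi g$. We put $\Lambda_n=k[t]/(t^n)$.

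\subsection{Calabi-Yau categories}

From now on, $\cA$ is an abelian 1-Calabi-Yau category. The definition given in
the introduction applies in particular when $\cA$ is Ext-finite and $[1]$ is a
Serre functor on $\Db\cA$.

Every object of $\cA$ is a finite direct sum of indecomposables. So $\cA$ is
indecomposable if and only if it is \emph{connected}: it is non-zero, and its
indecomposable objects cannot be divided into two non-empty classes with only
zero maps between them.

By duality, $\Ext(X,-)$ and $\Ext(-,X)$ are right exact. Hence $\cA$ is
hereditary, and every object of $\Db\cA$ is the direct sum of its shifted
cohomology objects. The Euler form
\[
\chi(X,Y)=\hom(X,Y)-\dim\Ext(X,Y)=\hom(X,Y)-\hom(Y,X)
\]
is additive on short exact sequences in each variable, and $\chi(X,X)=0$.

\begin{lemma}\label{lemma:Split}
\begin{enumerate}
\item A subobject $U\subseteq X$ with $\Hom(U,X/U)=0$ is a direct summand.
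\item If $\xi\in\Ext(X,Y)$ satisfies $\xi h=0$ for all $h:Y\to X$, then
$\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\Ext(X/U,U)=0$. For (2), view $\xi$ as a linear form on
$\Hom(Y,X)$. By naturality, its value on $h$ is the value of $\xi h$ on $1_Y$.
\end{proof}

\subsection{Universal extensions}

Let $B$ be endo-simple, let $X$ satisfy $\Hom(X,B)=0$, and put $d=\hom(B,X)$.
A basis of the $d$-dimensional space $\Ext(X,B)$ determines the \emph{universal
extension}
\[
0\to B^d\to X'\to X\to0.
\]

\begin{lemma}\label{lemma:Universal}
We have $\Hom(X',B)=0$ and $\hom(B,X')=d$.
\end{lemma}

\begin{proof}
The connecting map $\Hom(B^d,B)\to\Ext(X,B)$ is bijective, so
$\Hom(X',B)=\Hom(X,B)=0$. Therefore $\hom(B,X')=\chi(B,X')=\chi(B,X)=d$.
\end{proof}

\subsection{Derived functors}\label{subsection:Derived}

We use the standard construction of a derived functor from an adapted class of
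objects \cite[III.6]{GM}. Let $\Phi:\cA\to\cB$ be a left exact functor to an
abelian category, and let $\cI$ be a class of objects of $\cA$ closed under
finite direct sums and quotients. Suppose that every object embeds in an object
of $\cI$, and that $\Phi$ preserves short exact sequences with terms in $\cI$.
Then there is an exact functor $\RPhi:\Db\cA\to\Db\cB$ which, on bounded
complexes with terms in $\cI$, is given by applying $\Phi$ termwise.

\subsection{Weierstrass cubics}\label{subsection:Cubics}

Let $C\subset\mathbb P^2$ be the cubic, possibly singular, with affine equation
\begin{equation}\label{equation:Weierstrass}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
\end{equation}
It is an integral curve with $\chi(\cO_C)=0$. Its only point at infinity, $o$,
is smooth, and $\cO_C(1)=\cO_C(3o)$. The functions $x$ and $y$ have poles of
orders $2$ and $3$ at $o$. Hence the monomials $x^ay^b$ with $a\geq0$,
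$b\in\{0,1\}$ and $2a+3b\leq m$ form a basis of $H^0(\cO_C(mo))$. For $m>0$
there are $m=\chi(\cO_C(mo))$ of them, so $H^1(\cO_C(mo))=0$. If $C$ is smooth,
it is an elliptic curve.

We identify $\Db(\coh C)$ with the full subcategory of $\Db(\Qcoh C)$
consisting of the complexes with coherent cohomology
\cite[Proposition 3.5]{Huybrechts}.

\section{Endo-simple objects}

For an endo-simple object $S$, the \emph{tube} $\cT_S$ is the full subcategory
of objects having a finite filtration with all factors isomorphic to $S$. In
this section we describe the tubes and the maps between them.

\begin{proposition}\label{proposition:Tube}
There is a fully faithful exact functor $G:\Modfd k[[t]]\to\cA$ with $G(k)=S$
and with essential image $\cT_S$.
\end{proposition}

\begin{proof}
Put $S_0=0$ and $S_1=S$. We construct monomorphisms $\iota:S_n\to S_{n+1}$ and
exact sequences
\[
\xi_n:\quad 0\to S\xrightarrow{\ \iota^n\ }S_{n+1}\xrightarrow{\ p\ }S_n\to0.
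\]
For $\xi_1$ take any non-split self-extension of $S$. For $n\geq2$, right
exactness of $\Ext(-,S)$ lets us choose $\xi_n$ with $\xi_n\iota=\xi_{n-1}$.
The resulting morphism of sequences $\xi_{n-1}\to\xi_n$ defines the next map
$\iota$, and shows that $p\iota=\iota p$ on $S_n$. Call this endomorphism $t$.
It commutes with $\iota$ and $p$, and $t^j=\iota^jp^j$. So on $S_n$ we have
\[
t^n=0,\qquad \ker t=\ker p=\im t^{n-1}.
\]

For a module $M$ killed by $t^n$, let $G(M)=M\otimes_{\Lambda_n}S_n$, that is,
the cokernel of $t\otimes1-1\otimes t$ on $M\otimes_kS_n$. This does not depend
on $n$, because $p$ identifies $S_{n+1}/t^nS_{n+1}$ with $S_n$. We have
$\Tor_1^{\Lambda_n}(k,S_n)=\ker t/\im t^{n-1}=0$. By induction on $\dim M$, all
the objects $\Tor_1^{\Lambda_n}(M,S_n)$ vanish, so $G$ is exact.

The functor $G$ sends $0\to k\to\Lambda_2\to k\to0$ to $\xi_1$, so it is
bijective on $\Hom(k,k)$ and on $\Ext(k,k)$. Both categories are hereditary,
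so the five lemma and induction on dimension show that $G$ is bijective on all
Hom- and Ext-spaces. Its essential image is then closed under extensions, and
equals $\cT_S$.
\end{proof}

We keep the notation $S_n=G(\Lambda_n)$, $\iota$, $p$, $t$, and define the
\emph{length} of $U=G(M)$ by $\ell(U)=\dim M$. Every object of $\cT_S$ is a
direct sum of objects $S_n$, and $\End S_n=\Lambda_n$. In particular, $S$ is
the only endo-simple object of $\cT_S$.

\begin{lemma}\label{lemma:Exact}
Let $X$ be an indecomposable object which is not in $\cT_S$.
\begin{enumerate}
\item For all $U\in\cT_S$ we have $\hom(X,U)=\ell(U)\hom(X,S)$.
\item Every map $X\to S$ vanishes on every subobject of $X$ that lies in
$\cT_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq1$, consider the exact sequence
\[
\eta:\quad 0\to S_n\xrightarrow{(p,\,\iota)}S_{n-1}\oplus S_{n+1}
\xrightarrow{(\iota,\,-p)}S_n\to0.
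\]
Since $t=\iota p$ factors through the second map, $\eta t=0$. Let $g:X\to S_n$
and $h:S_n\to X$. As $S_n$ is not a summand of $X$, the element
$gh\in\Lambda_n$ is not invertible. It is thus a multiple of $t$, and
$\eta gh=0$. Lemma \ref{lemma:Split}(2) gives $\eta g=0$ for all $g$. So $\eta$
stays exact under $\Hom(X,-)$, and
\[
2\hom(X,S_n)=\hom(X,S_{n-1})+\hom(X,S_{n+1}).
\]
Hence $\hom(X,S_n)=n\hom(X,S)$, which proves (1).

By (1), the left exact functor $\Hom(X,-)$ is exact on $\cT_S$. Given
$g:X\to S$ and a subobject $U\in\cT_S$ of $X$, lift $g$ to a map $X\to S_n$
with $n>\ell(U)$. Its restriction $U\to S_n$ is not an epimorphism, so it lands
in $tS_n=\ker(S_n\to S)$. This proves (2).
\end{proof}

\begin{proposition}\label{proposition:Directed}
Let $S$ be endo-simple and $X$ indecomposable. If $\Hom(S,X)\neq0$ and
$\Hom(X,S)\neq0$, then $X\in\cT_S$.
\end{proposition}

\begin{proof}
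Suppose that $X\notin\cT_S$ and $\Hom(X,S)\neq0$; we show that $\Hom(S,X)=0$.
By Lemma \ref{lemma:Exact}(1), a subobject $U\in\cT_S$ of $X$ satisfies
$\ell(U)\leq\hom(X,U)\leq\hom(X,X)$. Choose such a $U$ of maximal length. Let
$Y=X'/U$ be the image of the evaluation map $S\otimes\Hom(S,X/U)\to X/U$.

A non-zero map $Y\to S$ would have a non-zero, hence invertible, composite with
some map $S\to Y$. Then $S$ would embed in $X/U$, against the choice of $U$.
Thus $\Hom(Y,S)=0$, and so $\Ext(S,Y)=0$. The map
$\Hom(S,X/U)\to\Hom(S,X/X')$ is therefore surjective. It is also zero, by the
definition of $Y$. Hence $\Hom(S,X/X')=0$.

Since $U\in\cT_S$ and $Y$ is a quotient of a sum of copies of $S$, it follows
that $\Hom(X',X/X')=0$. So $X'$ is a summand of $X$, by Lemma
\ref{lemma:Split}(1). Every map $X\to S$ vanishes on $U$ by Lemma
\ref{lemma:Exact}(2), and then on $X'$ because $\Hom(Y,S)=0$. Thus $X'\neq X$.
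We conclude that $X'=0$ and $\Hom(S,X)=0$.
\end{proof}

\begin{corollary}\label{corollary:Tubes}
Every indecomposable object $X$ lies in a tube.
\end{corollary}

\begin{proof}
We start as in \cite[Proposition 3.1]{vR08}. Among the non-zero objects that
are both a subobject and a quotient of $X$, choose $S$ with $\hom(S,S)$
minimal. Factor a non-zero $f\in\End S$ as $f=jq$ through its image $I$. The
map $\End I\to\End S$, $u\mapsto juq$, is injective, hence bijective by
minimality. So $1_S=juq$ for some $u$, which makes $j$, $q$ and $f$ invertible.
Thus $\End S$ is a finite dimensional division algebra, and so equals $k$. Now
apply Proposition \ref{proposition:Directed}.
\end{proof}

Next we use a tube to turn morphisms into matrices. Fix an endo-simple object
$B$, and let $B_n$ be the indecomposable objects of its tube. Put
\[
M(X)=\varprojlim_n\Hom(B_n,X),
\]
where the limit is taken over the restrictions along $\iota$. This is a
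$k[[t]]$-module, functorial in $X$.

\begin{lemma}\label{lemma:Free}
If $\Hom(X,B)=0$, then $M(X)$ is free of rank $d=\hom(B,X)$, and
$M(X)/t^nM(X)=\Hom(B_n,X)$.
\end{lemma}

\begin{proof}
As $\Ext(B,X)=0$, the functor $\Hom(-,X)$ is exact on $\cT_B$. So
$\Hom(B_n,X)$ has dimension $nd$. Applying this functor to
$0\to B\to B_n\xrightarrow{t}B_n$ shows that the reduction of $\Hom(B_n,X)$
modulo $t$ is $\Hom(B,X)$. Hence any lift of a basis of $\Hom(B,X)$ generates
$\Hom(B_n,X)$ over $\Lambda_n$, and does so freely, by dimension. The
restriction maps are surjective, so the lifts can be chosen compatibly.
\end{proof}

The following is the key step.

\begin{proposition}\label{proposition:Pair}
If $\cA$ is connected and is not a single tube, then there are endo-simple
objects $B$ and $L$ with $\hom(B,L)=1$ and $\Hom(L,B)=0$.
\end{proposition}

\begin{proof}
By Corollary \ref{corollary:Tubes} and connectedness, there is a non-zero map
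between objects of different tubes. Hence there is a non-zero map $B\to L$
between non-isomorphic endo-simple objects. Fix $B$, and choose such an $L$
with $d=\hom(B,L)>0$ minimal. Proposition \ref{proposition:Directed} gives
$\Hom(L,B)=0$. Since each indecomposable object $X$ lies in the tube of an
endo-simple subobject, minimality gives
\begin{equation}\label{equation:Minimal}
0<\hom(B,X)<d\quad\Longrightarrow\quad X\in\cT_B.
\end{equation}
Suppose that $d\geq2$. Let $0\to B^d\to F\to L\to0$ be the universal extension,
and put $m=\hom(F,L)-1$. Then $m\geq\chi(F,L)-1=d^2-1\geq3$.

By Lemmas \ref{lemma:Universal} and \ref{lemma:Free}, the $\Lambda_m$-modules
$\Hom(B_m,F)$ and $\Hom(B_m,L)$ are free of rank $d$. After a choice of bases,
each $f:F\to L$ induces a $d\times d$ matrix $f_*$ over $\Lambda_m$, depending
linearly on $f$. The coefficients of $1,t,\ldots,t^{m-1}$ in $\det f_*$ are $m$
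homogeneous forms of degree $d$ on the $(m+1)$-dimensional space $\Hom(F,L)$.
As $k$ is algebraically closed, they have a common zero $f\neq0$. The Smith
normal form of $f_*$ has diagonal entries $t^{c_1},\ldots,t^{c_d}$ with
$0\leq c_i\leq m$, and $\det f_*=0$ means that $\sum c_i\geq m$. So $K=\ker f$
satisfies
\[
\hom(B_m,K)=\dim\ker f_*=\textstyle\sum c_i\geq m.
\]

We claim that $K=U\oplus K'$ with $U\in\cT_B$ and $\Hom(B,K')=0$. If
$\hom(B,K)<d$, this follows from \eqref{equation:Minimal}. Otherwise
$\Hom(B,K)=\Hom(B,F)$, so $K$ contains $B^d$. In that case $f$ induces a
non-zero, hence invertible, endomorphism of $L$, and $K=B^d$. This proves the
claim. It follows that $\ell(U)\geq\hom(B_m,U)=\hom(B_m,K)\geq m$, and hence
\[
\hom(K,L)\geq\chi(U,L)=d\,\ell(U)\geq dm.
\]

On the other hand, $I=\im f$ is a non-zero subobject of $L$. So
$\hom(I,L)\geq1$ and $\dim\Ext(I,L)=\hom(L,I)\leq1$. The exact sequence
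\[
0\to\Hom(I,L)\to\Hom(F,L)\to\Hom(K,L)\to\Ext(I,L)
\]
gives $\hom(K,L)\leq m+1$. Thus $dm\leq m+1$, which is impossible for $d\geq2$
and $m\geq3$.
\end{proof}

\section{Classification}

Until \S\ref{subsection:Main}, we assume that $\cA$ is connected and is not a
single tube, and we fix $B$ and $L$ as in Proposition \ref{proposition:Pair}.
We first construct a cubic $C$ from this pair, and then compare $\Db\cA$ with
$\Db(\coh C)$.

\subsection{The sequence $\cL$}

Put $L_0=L$, and define $\cL=(L_n)_{n\geq0}$ by the universal extensions
\begin{equation}\label{equation:Sequence}
0\to B\to L_{n+1}\xrightarrow{\ \pi\ }L_n\to0.
\end{equation}
By Lemma \ref{lemma:Universal}, we have $\hom(B,L_n)=1$ and $\Hom(L_n,B)=0$ for
all $n$. The reader may think of $L_n$ as $\cO_C(-no)$ and of $B$ as
$k(o)[-1]$.

\begin{lemma}\label{lemma:L}
Each $L_n$ is endo-simple. For $i>j$ we have $\Hom(L_j,L_i)=0=\Ext(L_i,L_j)$
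and $\hom(L_i,L_j)=i-j$.
\end{lemma}

\begin{proof}
Assume that $L_n$ is endo-simple, and let $g:L_n\to L_{n+1}$. As
\eqref{equation:Sequence} does not split, $\pi g=0$. So $g$ factors through
$B$, and is zero. Hence $\End L_{n+1}$ embeds in $\Hom(B,L_{n+1})\cong k$, and
$L_{n+1}$ is endo-simple.

For $i>j$, the object $L_j$ is a quotient of $L_{i-1}$, so
$\Hom(L_j,L_i)\subseteq\Hom(L_{i-1},L_i)=0$. By duality $\Ext(L_i,L_j)=0$, and
so $\hom(L_i,L_j)=\chi(L_i,L_j)=(i-j)\chi(B,L_j)=i-j$.
\end{proof}

\subsection{Description of the ring $R$}

For $a\in k((t))$, let $\deg a$ be the least integer $m$ with $t^ma\in k[[t]]$,
and put $\deg0=-\infty$.

By Lemma \ref{lemma:Free}, each $M(L_n)$ is free of rank one. Modulo $t^2$, the
map $\pi_*:M(L_{n+1})\to M(L_n)$ has the one-dimensional kernel $\Hom(B_2,B)$.
So $\pi_*$ is $t$ times an isomorphism, and we may choose generators $e_n$ of
$M(L_n)$ with $\pi_*e_{n+1}=te_n$. For $f:L_i\to L_j$, define
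$\varphi(f)\in k((t))$ by
\[
f_*e_i=t^{i-j}\varphi(f)\,e_j.
\]
Then $\varphi$ is linear, $\varphi(gf)=\varphi(g)\varphi(f)$,
$\varphi(1)=\varphi(\pi)=1$, and $\deg\varphi(f)\leq i-j$. The reduction of
$f_*$ modulo $t$ is $\Hom(B,f)$. Hence, for $i\geq1$,
\begin{equation}\label{equation:Factor}
\deg\varphi(f)<i-j\iff f\text{ vanishes on }B\subset L_i
\iff f\text{ factors through }\pi:L_i\to L_{i-1}.
\end{equation}
Put $R_m=\varphi(\Hom(L_m,L_0))$ for $m\geq0$, put $R_m=0$ for $m<0$, and let
$R=\bigcup_mR_m\subset k((t))$.

\begin{proposition}\label{proposition:Ring}
The map $\varphi$ restricts to bijections $\Hom(L_i,L_j)\to R_{i-j}$. Moreover,
$R$ is the affine coordinate ring of a Weierstrass cubic $C$, and
$R_m=H^0(\cO_C(mo))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:L} we may assume $i\geq j$. Let $f:L_i\to L_j$. If
$\varphi(f)=0$, then repeated use of \eqref{equation:Factor} gives
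$f=\lambda\pi^{i-j}$ with $\lambda\in\End L_j=k$, and $\lambda=\varphi(f)=0$.
So $\varphi$ is injective. In general, the map $\pi^jf:L_i\to L_0$ satisfies
$\deg\varphi(\pi^jf)\leq i-j$, so it factors through $L_{i-j}$ by
\eqref{equation:Factor}. Thus $\varphi(f)=\varphi(\pi^jf)\in R_{i-j}$.
Bijectivity follows by comparing dimensions, using Lemma \ref{lemma:L}.

Composing maps $L_{m+n}\to L_n\to L_0$ now shows that $R_mR_n\subseteq R_{m+n}$.
We have $R_0=R_1=k$ and $\dim R_m=m$ for $m\geq1$. Also
$R_{m-1}=\{a\in R_m\mid\deg a<m\}$, by \eqref{equation:Factor}. So there are
$x\in R_2$ and $y\in R_3$ with leading terms $t^{-2}$ and $t^{-3}$. The
monomials $x^ay^b$ with $b\in\{0,1\}$ and $2a+3b\leq m$ have distinct degrees,
and therefore form a basis of $R_m$. Since $y^2-x^3\in R_5$, the elements $x$
and $y$ satisfy an equation \eqref{equation:Weierstrass}. Comparing these bases
with those in \S\ref{subsection:Cubics} finishes the proof.
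\end{proof}

We may thus regard $x$ as a map $L_{n+2}\to L_n$ for each $n$, and then
$\pi x=x\pi$. By \eqref{equation:Factor}, the map $x:L_{n+3}\to L_{n+1}$
induces a non-zero, hence invertible, map $B\to B$ between the kernels of
$\pi$. It follows that the sequence
\begin{equation}\label{equation:Koszul}
0\to L_{n+3}\xrightarrow{(\pi,\,x)}L_{n+2}\oplus L_{n+1}
\xrightarrow{(x,\,-\pi)}L_n\to0
\end{equation}
is exact.

\subsection{$\cL$ generates $\Db\cA$}

Let $\cW$ be the thick subcategory of $\Db\cA$ generated by $B$ and $L$. By
\eqref{equation:Sequence}, it is also generated by $L_n$ and $L_{n+1}$, for any
$n$. The kernel and cokernel of a map in $\cW\cap\cA$ lie in $\cW$, since up to
shift they are summands of its cone. Let $\cW^\perp$ consist of the objects
$Z\in\cA$ with $\Hom(X,Z)=0$ for all $X\in\cW$. For $Z\in\cW^\perp$ and
$X\in\cW\cap\cA$, duality gives $\Hom(Z,X)=0$ as well.

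Let $\cP$ be the class of finite direct sums of objects $L_n$. We call an
object $Y\in\cA$ \emph{acyclic} if $\Ext(L_n,Y)=0$ for $n\gg0$. The acyclic
objects are closed under quotients and extensions, and they include $\cP$ by
Lemma \ref{lemma:L}.

\begin{lemma}\label{lemma:Embed}
For each $Y\in\cA$ there is an exact sequence $0\to Y\to Y'\to P\to0$ with $Y'$
acyclic and $P\in\cP$.
\end{lemma}

\begin{proof}
Take $P=\bigoplus_{i\leq2}L_i\otimes\Ext(L_i,Y)$ and the tautological class
$\xi\in\Ext(P,Y)$. The connecting map $\Hom(L_n,P)\to\Ext(L_n,Y)$,
$g\mapsto\xi g$, is surjective for $n\leq2$. By \eqref{equation:Koszul} and
right exactness, every class in $\Ext(L_{n+3},Y)$ is pulled back from
$L_{n+2}\oplus L_{n+1}$. By induction, the connecting map is surjective for all
$n$. So $\Ext(L_n,Y')$ embeds in $\Ext(L_n,P)$, which vanishes for $n\geq3$.
\end{proof}

\begin{lemma}\label{lemma:Acyclic}
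Every acyclic object $Y$ is of the form $I\oplus Z$ with $I\in\cW$ and
$Z\in\cW^\perp$.
\end{lemma}

\begin{proof}
Choose $N$ with $\Ext(L_n,Y)=0$ for $n\geq N$, and consider the evaluation map
\[
g:P=\bigoplus_{i\leq N+2}L_i\otimes\Hom(L_i,Y)\to Y.
\]
For $n\geq N$, every map $L_{n+3}\to Y$ extends to $L_{n+2}\oplus L_{n+1}$, by
\eqref{equation:Koszul}. By induction, every map $L_n\to Y$ factors through
$g$, for all $n$.

Put $I=\im g$ and $Z=\coker g$; both are acyclic. For $n\gg0$, the map
$\Hom(L_n,Y)\to\Hom(L_n,Z)$ is thus both surjective and zero. So $\Hom(L_n,Z)$
and $\Ext(L_n,Z)$ vanish for $n\gg0$, which means that $Z\in\cW^\perp$. Then
$\Hom(I,Z)\subseteq\Hom(P,Z)=0$, and Lemma \ref{lemma:Split}(1) gives
$Y\cong I\oplus Z$.

It remains to see that $I\in\cW$. The kernel $K$ of $g$ is acyclic, because $P$
is acyclic and $\Hom(L_n,P)\to\Hom(L_n,I)$ is surjective. By what we have just
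proved, $K\cong I'\oplus Z'$, where $I'$ is a quotient of some $P'\in\cP$ and
$Z'\in\cW^\perp$. But $Z'\subseteq P$ and $\Hom(Z',P)=0$, so $Z'=0$. Hence $I$
is the cokernel of a map $P'\to P$, and lies in $\cW$.
\end{proof}

\begin{proposition}\label{proposition:Generate}
For each $n$, the objects $L_n$ and $L_{n+1}$ generate $\Db\cA$ as a thick
subcategory.
\end{proposition}

\begin{proof}
By the two lemmas, each $Y\in\cA$ is the kernel of a map $I\oplus Z\to P$ with
$I,P\in\cW$ and $Z\in\cW^\perp$. This map vanishes on $Z$, so
$Y\cong\ker(I\to P)\oplus Z$. Every indecomposable object of $\cA$ therefore
lies in $\cW$ or in $\cW^\perp$. There are no non-zero maps between these two
classes, and $B\in\cW$. Since $\cA$ is connected, $\cA\subseteq\cW$, and hence
$\cW=\Db\cA$.
\end{proof}

\subsection{Classification up to derived equivalence}\label{subsection:Main}

We can now prove Theorem \ref{theorem:Intro}.

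\begin{theorem}\label{theorem:Main}
Let $\cA$ be a connected abelian 1-Calabi-Yau category. Either $\cA$ is
equivalent to $\Modfd k[[t]]$, or there is an exact equivalence
$\Db\cA\cong\Db(\coh C)$ for an elliptic curve $C$.
\end{theorem}

\begin{proof}
If $\cA$ is a single tube, Proposition \ref{proposition:Tube} applies.
Otherwise, let $C$ be the cubic of Proposition \ref{proposition:Ring}, and
write $\cO_j=\cO_C(-jo)$.

\emph{The functor.} A homogeneous form of degree $m$ on $C$ gives an element of
$R_{3m}$, and hence maps $L_{3(n+m)}\to L_{3n}$. In this way
$\bigoplus_{n\geq0}\Hom(L_{3n},Y)$ is a graded module over the homogeneous
coordinate ring of $C$. Let $\Phi(Y)$ be the associated quasi-coherent sheaf.
The functor $\Phi:\cA\to\Qcoh C$ is left exact. It preserves short exact
sequences of acyclic objects, because a graded module that vanishes in large
degrees defines the zero sheaf. By Lemma \ref{lemma:Embed} and
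\S\ref{subsection:Derived}, we obtain an exact functor
\[
\RPhi:\Db\cA\to\Db(\Qcoh C).
\]
By Proposition \ref{proposition:Ring}, the graded module of $L_j$ is
$\bigoplus_{n\geq0}H^0(\cO_j(n))$. So $\RPhi(L_j)=\Phi(L_j)=\cO_j$ by
\cite[II.5.15]{Hartshorne}, and $\RPhi$ sends $f:L_i\to L_j$ to multiplication
by $\varphi(f)$. By Proposition \ref{proposition:Generate}, all values of
$\RPhi$ are perfect complexes. In particular, they lie in $\Db(\coh C)$.

\emph{Full faithfulness.} Consider the maps
\[
\Hom(X,Y[m])\to\Hom(\RPhi X,\RPhi Y[m]),\qquad m\in\mathbb Z.
\]
They are bijective for $X=L_i$ and $Y=L_j$ with $i>j$. Indeed, for $m=0$ this
is Proposition \ref{proposition:Ring}, and for $m\neq0$ both sides vanish, by
Lemma \ref{lemma:L} and \S\ref{subsection:Cubics}. Fix $Y=L_j$. The objects $X$
for which all these maps are bijective form a thick subcategory containing
$L_{j+1}$ and $L_{j+2}$, which is $\Db\cA$ by Proposition
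\ref{proposition:Generate}. Now fix $X$ and argue in the same way with $Y$.

\emph{Essential surjectivity.} Let $Y\in\cA$ be indecomposable. We claim that
$\RPhi(Y)$ is a shifted sheaf. By Lemma \ref{lemma:Embed}, its cohomology lies
in degrees $0$ and $1$, and is $\Phi(Y)$ in degree $0$. So the claim holds if
$\Hom(L_n,Y)=0$ for all $n$. Otherwise $\Hom(L_n,Y)\neq0$ for all $n\gg0$,
since the maps $\pi$ are epimorphisms. By Proposition
\ref{proposition:Directed}, either $Y$ lies in the tube of some $L_n$, or
$\Hom(Y,L_n)=0$ for $n\gg0$. In both cases $Y$ is acyclic, and
$\RPhi(Y)=\Phi(Y)$.

Every object of $\Db\cA$ is a finite sum of shifts of such objects $Y$. So the
essential image of $\RPhi$, which is a triangulated subcategory, is closed
under taking cohomology sheaves. Every coherent sheaf is the cokernel of a map
between finite sums of the sheaves $\cO_j$, $j\geq0$
\cite[II.5.18]{Hartshorne}, and so is a cohomology sheaf of the cone of that
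map. Hence the essential image contains $\coh C$, and equals $\Db(\coh C)$.

\emph{Smoothness.} In particular, every skyscraper sheaf on $C$ is a perfect
complex. So the residue field of each local ring of $C$ has finite projective
dimension, and these local rings are regular. Thus $C$ is smooth, and is an
elliptic curve.
\end{proof}

\begin{remark}
To pass from Theorem \ref{theorem:Main} to a classification up to equivalence,
one lists the bounded $t$-structures on $\Db(\coh C)$. For this we refer to
\cite{GKR}, \cite{BK} and \cite[\S4.5]{vR08}.
\end{remark}

\end{document}
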